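# Homomorphism densities and approximate solutions of the isomorphism equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe, Rattan and Seppelt proved that two graphs have the same homomorphism counts from all graphs of pathwidth at most $k$ if and only if the linear system $\mathsf L^{k+1}_{\rm iso}$ is solvable. We prove a robust form of this theorem with the optimal rate. If the homomorphism densities of such graphs on at most $m$ vertices nearly agree, then the system can be solved up to error $50/m$, whatever the order of the two graphs. Conversely, an approximate solution forces the densities to be close. We also prove robust versions for treewidth and treedepth. For treewidth, where solutions must be non-negative, we show that exponentially larger test graphs are necessary.

## 1. Introduction

Graphs are finite and simple. Throughout, $k\ge1$, and $G,H$ are graphs on $n\ge1$ vertices. For a graph $F$ with $v(F)$ vertices, put
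$$t(F,G)=\frac{\hom(F,G)}{n^{v(F)}},\qquad \Delta(F)=|t(F,G)-t(F,H)|.$$

The system $\mathsf L^{k+1}_{\rm iso}(G,H)$ has a variable $x_\pi$ for every $\pi\subseteq V(H)\times V(G)$ with $|\pi|\le k+1$. Its *compatibility equations* say that $x_\emptyset=1$, and that $x_\pi=0$ unless $\pi$ is a partial isomorphism. Its *continuity equations* say that, for $|\pi|\le k$,
$$\sum_v x_{\pi\cup\{(w,v)\}}=x_\pi\quad\text{for all }w,\qquad \sum_w x_{\pi\cup\{(w,v)\}}=x_\pi\quad\text{for all }v.$$

### Previous results

The following exact characterisations are known.

* The system has a rational solution if and only if $\Delta(F)=0$ for all $F$ of pathwidth at most $k$. This is the main theorem of Grohe, Rattan and Seppelt [10]. The "only if" direction is due to Dell, Grohe and Rattan [7]. The finite version in [10] requires exact equality for test graphs with up to $2(k+2)n^{k+1}$ vertices.
* The system has a non-negative solution if and only if $\Delta(F)=0$ for all $F$ of treewidth at most $k$ [2, 7, 8, 9, 12].
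* An ordered variant $\mathsf{TD}^k$ characterises treedepth at most $k$, with or without non-negativity [10].

The conclusion of [10] asks whether these correspondences extend from equivalence relations to metrics. For the class of all graphs, the cut distance gives such an extension [5].

For restricted classes, the best result I know is due to Böker [3]. It treats paths and trees, using the fractional isomorphism equations. His inverse counting lemmas and his counting lemma for trees are proved by compactness, and he leaves quantitative versions open. In [4] he sought a distance for treewidth $k$ and reports that his characterisations do not yield one. I know of no earlier approximate version of the theorems above for general $k$, even a qualitative one.

### New results

A *candidate* is a real vector $x$ that satisfies the compatibility equations exactly. For $0\le\ell\le k+1$, it defines an $n^\ell\times n^\ell$ matrix
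$$X_\ell(\bar w,\bar v)=x_{\{(w_1,v_1),\dots,(w_\ell,v_\ell)\}}.$$
For $\ell\le k$, the errors in the continuity equations form the matrices
$$R_\ell(\bar ww,\bar v)=\sum_vX_{\ell+1}(\bar ww,\bar vv)-X_\ell(\bar w,\bar v),$$
$$R'_\ell(\bar w,\bar vv)=\sum_wX_{\ell+1}(\bar ww,\bar vv)-X_\ell(\bar w,\bar v).$$
As in [3], we use the normalised spectral norm:
$$\operatorname{res}(x)=n^{-1/2}\max_\ell\max\{\|R_\ell\|,\|R'_\ell\|\}.$$

Let $\delta_k(G,H)$ be the minimum of $\operatorname{res}(x)$ over candidates with $\|X_\ell\|\le1$ for all $\ell$. Define $\delta_k^+(G,H)$ by also requiring $x\ge0$. Both are values of semidefinite programs of size $n^{O(k)}$. Both are at most $1$, as the candidate supported on $\emptyset$ shows. We check in Section 2 that they are pseudometrics.

Call $G,H$ **$m$-close** over a class $\mathcal F$ if
$$\Delta(F)\le4^{-(k+1)m}\qquad\text{for all }F\in\mathcal F\text{ with }v(F)\le m.$$

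**Theorem 1 (pathwidth).**

(a) For every candidate $x$ and every $F$ of pathwidth at most $k$, we have $\Delta(F)\le2v(F)\operatorname{res}(x)$.

(b) If $G,H$ are $m$-close over pathwidth at most $k$, then $\delta_k(G,H)\le50/m$.

(c) For every $m\ge2$ there are $G,H$ such that $\Delta(F)=0$ whenever $v(F)\le m$, and $\Delta(F)\le2^{-m}$ for all $F$, but $\delta_k(G,H)\ge1/(14m)$ for all $k$.

The worst-case error is therefore $\Theta(1/m)$, with constants independent of both $n$ and $k$. The main theorem of [10] is the case of error zero. Indeed, letting $m\to\infty$ in (b) gives a real solution, hence a rational one, and (a) gives the converse.

Theorem 1 also compares $\delta_k$ with a norm on homomorphism vectors, as asked in [10]. Let $d_k$ be the supremum of $\Delta(F)/v(F)$ over graphs of pathwidth at most $k$. Taking $m=\lfloor\log_2(1/d_k)/(2k+3)\rfloor$ gives
$$\frac{d_k}{2}\le\delta_k\le\frac{100(2k+3)}{\log_2(1/d_k)}.$$
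By (c), the upper bound is optimal up to a constant factor for each fixed $k$.

**Theorem 2 (treewidth).**

(a) For every candidate $x\ge0$ and every $F$ of treewidth at most $k$, we have $\Delta(F)\le4(k+1)v(F)^2\operatorname{res}(x)$.

(b) Let $L\ge2$ be an integer and $m\ge(8(k+1)L^2)^L$. If $G,H$ are $m$-close over treewidth at most $k$, then $\delta_k^+(G,H)\le12/L$.

(c) There is an absolute constant $C$ such that, for every large integer $h$, some pair $G,H$ has $\delta_{h-1}(G,H)=0$ but $\delta_k^+(G,H)\ge h^{-C}$ for all $k$. For this pair, $\Delta(F)=0$ whenever $v(F)\le2^{h/(\operatorname{tw}(F)+1)-1}$.

For fixed $k$, guaranteeing error $\varepsilon$ thus takes test graphs of order $\Theta(1/\varepsilon)$ for signed solutions, and of order $\exp(\varepsilon^{-\Theta(1)})$ for non-negative ones. I do not determine the exponent in the latter bound. Lichter and Vinall-Smeeth [11] prove exponential lower bounds in terms of $n$ for the exact treewidth problem. Part (c) is instead a bound in terms of the distance from feasibility.

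The system $\mathsf{TD}^k$ has as variables the entries of arbitrary matrices $X_0,\dots,X_k$, indexed by tuples as above. An *ordered candidate* has $X_0=1$, and $X_\ell(\bar w,\bar v)=0$ unless $w_iw_j\in E(H)\Leftrightarrow v_iv_j\in E(G)$ for all $i,j$. The remaining equations are $R_\ell=R'_\ell=0$ for $\ell<k$, and $\operatorname{res}$ is defined from these matrices.

**Theorem 3 (treedepth).**

(a) For every ordered candidate $X$ and every $F$ of treedepth at most $k$, we have $\Delta(F)\le2v(F)\operatorname{res}(X)$.

(b) Let $L\ge2$ be an integer and $m\ge4L^{2k}$. If $G,H$ are $m$-close over treedepth at most $k$, then some non-negative ordered candidate has $\|X_\ell\|\le1$ for all $\ell$ and $\operatorname{res}(X)\le2/L$.

Section 7 gives explicit bounds for Böker's path and tree distances and extends our distances to graphons. None of the proofs assumes the exact theorems.

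## 2. Operators and patterns

Put $r=k+1$ and $b=4^r$. Let $\mathcal H_\ell$ be the space of real functions on $V(G)^\ell$, with the inner product given by the uniform probability measure. Let $\mathcal H=\bigoplus_{\ell=0}^r\mathcal H_\ell$ and $\xi=1\in\mathcal H_0$. Primes denote the corresponding objects for $H$.

For $1\le j\le\ell\le r$, let $I_{\ell,j}:\mathcal H_{\ell-1}\to\mathcal H_\ell$ insert a dummy $j$-th coordinate. Its adjoint $E_{\ell,j}$ averages over that coordinate. Let $\mathcal A$ be the set of these operators, extended by zero to $\mathcal H$. It consists of contractions and is closed under adjoints. We use the same letters for $G$ and $H$.

The *type* of a tuple records its length and which entries are equal or adjacent. An operator *preserves types* if its matrix vanishes on pairs of tuples of different types.

A candidate gives a type-preserving operator $X=\bigoplus X_\ell:\mathcal H\to\mathcal H'$. For $I=I_{\ell+1,\ell+1}$, the matrices of $XI-IX$ and $X^*I-IX^*$ are $R_\ell$ and $(R'_\ell)^T$. Our inner products account for the factor $n^{-1/2}$. Since $X_\ell$ is invariant under simultaneous permutations of coordinates,
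$$\operatorname{res}(x)=\max_{a\in\mathcal A}\|aX-Xa\|.\tag{1}$$

**Lemma 4.** Let $Y:\mathcal H\to\mathcal H'$ be a type-preserving contraction with $\|aY-Ya\|\le\varepsilon$ for all $a\in\mathcal A$. Then $\delta_k(G,H)\le\varepsilon+|Y_0-1|$. If $Y$ has non-negative entries, the same bound holds for $\delta_k^+$.

*Proof.* Replace the scalar $Y_0$ by $1$. This increases the error by at most $|Y_0-1|$.

Next average each $Y_\ell$ over simultaneous permutations of coordinates. The new operator $YI-IY$ is an average of permuted copies of the old operators $YI_{\ell+1,j}-I_{\ell+1,j}Y$, and likewise for $Y^*$. So the error does not increase.

For a partial isomorphism $\pi$, let $x_\pi=Y_{|\pi|}(\bar w,\bar v)$, where $(\bar w,\bar v)$ enumerates $\pi$. Set $x_\pi=0$ otherwise. This is a candidate. Its matrix $X_\ell$ is block diagonal, with blocks indexed by equality patterns. After deleting repeated entries, each block is a submatrix of some $Y_j$. Hence $\|X_\ell\|\le1$.

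The rows of $R_\ell$ in which $w$ occurs in $\bar w$ vanish. The remaining rows form a block diagonal matrix, indexed by the equality pattern of $\bar w$ and $\bar v$. Each block is a submatrix of $Y_{j+1}I_{j+1,j+1}-I_{j+1,j+1}Y_j$ for some $j\le\ell$. The same argument applies to $R'_\ell$. All steps preserve non-negativity. ∎

Applying Lemma 4 to the product of the operators of two candidates gives the triangle inequality for $\delta_k$ and $\delta_k^+$. Transposition gives symmetry.

A *pattern* on a graph $Q$ assigns to each edge one of three relations: equal, adjacent, or distinct and non-adjacent.

**Lemma 5.** The probabilities that uniformly random maps $V(Q)\to V(G)$ and $V(Q)\to V(H)$ realise a given pattern differ by at most
$$3^{|E(Q)|}\max\{\Delta(F):F\text{ is a minor of }Q\}.$$

*Proof.* Write the indicator of the third relation as $1$ minus the other two indicators, and expand. There are at most $3^{|E(Q)|}$ terms. In each term, contract the equality edges and keep the adjacency edges. If a loop arises, the term is zero for both graphs. Otherwise it equals $\pm n^{v(F)-v(Q)}t(F,\cdot)$ for a minor $F$ of $Q$. ∎

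We also use two standard facts. Pathwidth, treewidth and treedepth do not increase under taking minors. If any of them is at most $k$ for $Q$, then $|E(Q)|\le k\,v(Q)$.

## 3. Pathwidth

### Proof of Theorem 1(a)

Sweep through a path decomposition of $F$, introducing and forgetting each vertex once. This gives $t(F,G)=\langle\xi,O\xi\rangle$, where $O$ is a product of $2v(F)$ operators from $\mathcal A$ and some multiplications by adjacency indicators. The same product gives $t(F,H)$. Since $X_0=1$,
$$\Delta(F)=|\langle\xi',(OX-XO)\xi\rangle|.$$
All factors of $O$ are contractions, and $X$ commutes with the adjacency indicators. Telescoping and (1) give the bound. ∎

### Proof of Theorem 1(b)

The exact proof in [10] builds an isometry from two equal Gram matrices. With approximate data, small singular values make this construction unstable. We damp them gradually on a logarithmic scale, in the manner of quasicentral approximate units [1].

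Assume $m>50$, since otherwise the claim is trivial.

**Step 1: Gram matrices.** Let $\Pi_\tau$ be multiplication by the indicator of the type $\tau$. From a type $\tau$ of length $\ell$ we allow two kinds of *step*:

* the operator $E_{\ell,j}$, leading to $\tau$ with entry $j$ deleted;
* if $\ell<r$, the operator $\Pi_\rho I_{\ell+1,j}$, leading to $\rho$, where deleting entry $j$ of $\rho$ gives $\tau$.

There are at most $r(1+k+2^k)\le b/2$ steps from any type.

A *word* $\omega$ is a sequence of consecutive steps starting at the empty type. Applying its operators to $\xi$ gives a vector $f_\omega$ of norm at most $1$, supported on the final type of $\omega$.

If $\omega,\eta$ have different final types, then $\langle f_\omega,f_\eta\rangle=0$. Otherwise, follow $\omega$ and then $\eta$ backwards. This introduces and forgets $p=(|\omega|+|\eta|)/2$ variables, with at most $r$ present at any time. Join two variables if they are ever present together. The resulting graph has pathwidth at most $k$, and $\langle f_\omega,f_\eta\rangle$ is the probability of a pattern on it.

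By hypothesis, every graph $F$ of pathwidth at most $k$ satisfies $\Delta(F)\le b^{v(F)-m-1}$. For $v(F)>m$ this holds trivially. Since $3^k\le b$, Lemma 5 gives
$$|\langle f_\omega,f_\eta\rangle-\langle f'_\omega,f'_\eta\rangle|\le b^{|\omega|+|\eta|-m-1}.$$

On the Hilbert space with orthonormal basis $(e_\omega)$, define bounded operators
$$\Phi e_\omega=b^{-2|\omega|}f_\omega,\qquad\Phi'e_\omega=b^{-2|\omega|}f'_\omega.$$
Since $\sum_\omega b^{-|\omega|}\le2$, the absolute values of the entries of $\Phi^*\Phi-\Phi'^*\Phi'$ sum to at most $4b^{-m-1}\le b^{-m}$. Hence, for every vector $c$,
$$\|\Phi'c\|\le\|\Phi c\|+b^{-m/2}\|c\|.\tag{2}$$

Put $\Lambda=b^3\ge4096$. For $a\in\mathcal A$, let $S_ae_\omega=b^2\sum_\eta e_\eta$, where $\eta$ ranges over the one-step extensions of $\omega$ that use $a$. Different words have disjoint sets of one-step extensions. Therefore
$$a\Phi=\Phi S_a,\qquad a\Phi'=\Phi'S_a,\qquad\|S_a\|\le b^{5/2}\le\Lambda/4.\tag{3}$$

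**Step 2: the cutoff.** Let $L=\lfloor m/7\rfloor$. Let $Z_0,\dots,Z_L$ be the spectral projections of $(\Phi\Phi^*)^{1/2}$ for the intervals
$$[1,\infty),\qquad[\Lambda^{-j},\Lambda^{1-j})\quad(0<j<L),\qquad[0,\Lambda^{1-L}).$$
Let $\Phi^+$ be the pseudoinverse of $\Phi$. For $j<L$ we have $\Phi\Phi^+Z_j=Z_j$ and $\|\Phi^+Z_j\|\le\Lambda^j$. For $i\ge1$ we have $\|Z_i\Phi\|\le\Lambda^{1-i}$. Thus, for $i>j$, (3) gives
$$\|Z_iaZ_j\|=\|Z_i\Phi S_a\Phi^+Z_j\|\le\Lambda^{2-(i-j)}/4.$$
Taking adjoints gives the same bound for $Z_jaZ_i$. All these blocks also have norm at most $1$.

Put $P=\sum_j(1-j/L)Z_j$. Then
$$aP-Pa=\sum_{i,j}\frac{i-j}{L}Z_iaZ_j,\qquad Z_LaP=\sum_{j<L}\frac{L-j}{L}Z_LaZ_j.$$
For fixed $d$, the norm of $\sum_jZ_{j+d}aZ_j$ is the largest norm of a summand. Also $1+\sum_{d\ge2}d\Lambda^{2-d}/4<1.6$. It follows that
$$\|aP-Pa\|\le\frac{3.2}{L},\qquad\|Z_LaP\|\le\frac{1.6}{L}.\tag{4}$$

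**Step 3: the approximate solution.** Put
$$\Psi=\Phi^+(1-Z_L),\qquad U=\Phi'\Psi,\qquad\kappa=b^{-m/2}\Lambda^L\le b^{-L/2}\le\frac1{4L}.$$
We have $\|\Psi\|\le\Lambda^{L-1}$ and $\Phi\Psi=1-Z_L$, and $\Psi\Phi$ is an orthogonal projection. By (2), $\|U\|\le1+\kappa$.

Let $\|g\|\le1$ and $c=(1-\Psi\Phi)S_a\Psi Pg$. Since $\Phi\Psi P=P$, (3) gives
$$\Phi'c=(aU-Ua)Pg,\qquad\Phi c=Z_LaPg,\qquad\|c\|\le\Lambda^L.$$
By (2) and (4), $\|(aU-Ua)P\|\le1.6/L+\kappa$.

The contraction $Y=UP/(1+\kappa)$ therefore satisfies
$$\|aY-Ya\|\le4.8/L+\kappa.$$
It preserves types, because $\Phi$ and $\Phi'$ are block diagonal when words are grouped by final type.

The block of the empty type is $\mathbb R\xi$, and $\xi=\Phi e_\emptyset$. So $\xi$ is an eigenvector of $\Phi\Phi^*$ with eigenvalue at least $1$, and $P\xi=\xi$. Applying (2) to $c=(1-\Psi\Phi)e_\emptyset$, for which $\Phi c=0$, gives $\|\xi'-U\xi\|\le\kappa$. Hence $|Y_0-1|\le2\kappa$.

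By Lemma 4,
$$\delta_k(G,H)\le4.8/L+3\kappa\le6/L\le50/m.\qquad∎$$

## 4. Treewidth

### Proof of Theorem 2(a)

Let $\varepsilon=\operatorname{res}(x)$. By (1) and induction, $\|X_\ell1-1\|$ and $\|X_\ell^*1-1\|$ are at most $\ell\varepsilon\le r\varepsilon$.

For a pair $\mathbf f=(f,f')\in\mathcal H_\ell\times\mathcal H'_\ell$ of $[0,1]$-valued functions, put
$$u(\mathbf f)=r\varepsilon+\max\{\|Xf-f'\|_1,\|X^*f'-f\|_1\}.$$
Here the $L^1$ norms also use the uniform probability measure. The constant pair has $u(\mathbf 1)\le2r\varepsilon$. Applying an operator from $\mathcal A$ increases $u$ by at most $\varepsilon$. Multiplying by an adjacency indicator does not increase it.

We claim that pointwise products satisfy
$$\sqrt{u(\mathbf{fg})}\le\sqrt{u(\mathbf f)}+\sqrt{u(\mathbf g)}.\tag{5}$$
First,
$$\begin{aligned}n^{-\ell}\sum_{\bar w,\bar v}X(\bar w,\bar v)(f(\bar v)-f'(\bar w))^2={}&\langle f^2,X^*1-1\rangle+\langle f'^2,X1-1\rangle\\&+\langle f,f-X^*f'\rangle+\langle f',f'-Xf\rangle,\end{aligned}$$
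which is at most $2u(\mathbf f)$. Define
$$K(\bar w)=\sum_{\bar v}X(\bar w,\bar v)(f(\bar v)-f'(\bar w))(g(\bar v)-g'(\bar w)).$$
As $X$ has non-negative entries, Cauchy–Schwarz gives $\|K\|_1\le2\sqrt{u(\mathbf f)u(\mathbf g)}$. Now (5) follows from the identity
$$X(fg)-f'g'=K+g'(Xf-f')+f'(Xg-g')+f'g'(1-X1)$$
and its counterpart for $X^*$.

Choose a chordal completion of $F$ with clique number at most $r$, and a perfect elimination ordering. Let $B_y$ consist of $y$ and its later neighbours. The *parent* of $y$ is its earliest later neighbour, if there is one. This defines a rooted forest in which $B_y\setminus\{y\}$ lies in the bag of the parent. Let $p_y$ count the descendants of $y$, including $y$.

Define pairs $\mathbf f_y$ from the leaves upwards:

1. Multiply the pairs of the children of $y$. At a leaf, start with $\mathbf 1$ on the coordinates $B_y$.
2. Multiply by the indicators of the edges of $F$ from $y$ to $B_y\setminus\{y\}$.
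3. Average out $y$, and insert the missing coordinates of the parent's bag.

Step 3 increases $u$ by at most $(r+1)\varepsilon\le2r\varepsilon$. By (5) and induction, $u(\mathbf f_y)\le4r\varepsilon p_y^2$.

The product over all roots is the pair of scalars $(t(F,G),t(F,H))$. Applying (5) again gives $\Delta(F)\le4r\varepsilon v(F)^2$. ∎

### Proof of Theorem 2(b)

Spectral projections can have negative entries, so we replace them by regularised conditional expectations. Put $s=L^2$.

**Step 1: random observations.** A *move* on a tuple either leaves it unchanged, deletes a specified entry, or inserts a uniformly random vertex at a specified position. Insertion is available only when the length is less than $r$. At most $2r$ moves are available at any tuple.

Taking the expectation of a function after a move gives the identity operator or an operator in $\mathcal A$. We identify moves with these operators. A move applied to a uniform tuple yields a uniform tuple.

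Define random *observations* $\sigma_i(\bar v)$ recursively. Let $\sigma_0(\bar v)$ be the type of $\bar v$. To obtain $\sigma_{i+1}(\bar v)$, apply each available move to $\bar v$ separately $s$ times, and list a depth-$i$ observation of each outcome. All randomness is independent.

The first entry listed for the identity move has the law of $\sigma_i(\bar v)$. Call it the *truncation*. By repeated truncation, an observation determines the type of $\bar v$.

Let $\Sigma_i$ be the set of depth-$i$ observations that can occur in $G$ or $H$. Let $\nu_i(\sigma)$ and $\nu'_i(\sigma)$ be the probabilities of $\sigma$ for a uniform tuple of the appropriate length.

Fix a starting length and a depth $i\le L$. The tuples visited, viewed as sets of sampled variables, are the bags of a tree decomposition of width at most $k$. The observation records exactly the pattern on the graph obtained by making these bags cliques. This graph does not depend on $G$ or $H$, and its order is at most
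$$r+\sum_{j=1}^L(2rs)^j\le p:=(4rs)^L.$$
So there are at most $N=3^{kp}$ observations for each length and depth. Since $m\ge(L+1)p$, Lemma 5 gives $|\nu_i-\nu'_i|\le Nb^{-m}$ pointwise.

Put $\lambda_i=s^{-1}(Ns)^{-i}$. From $Ns\le b^p$ we get $Nb^{-m}\le\lambda_L$. Hence, for $i\le L$, the weight $\mu_i=\nu_i+\lambda_i$ dominates both $\nu_i$ and $\nu'_i$.

Define $M_i:L^2(\Sigma_i,\mu_i)\to\mathcal H$ by
$$(M_i\varphi)(\bar v)=\mathbb E\,\varphi(\sigma_i(\bar v)).$$
Define $M'_i$ on the same space using $H$. Both are contractions, by Jensen's inequality. Put
$$P_i=M_iM_i^*,\qquad P=\frac1L\sum_{j=0}^{L-1}P_j,\qquad U=M'_LM_L^*,\qquad Y=UP.$$
These operators are type-preserving contractions with non-negative entries.

Pullback along truncation is a contraction $\iota:L^2(\mu_j)\to L^2(\mu_{j+1})$, because $N\lambda_{j+1}\le\lambda_j$. It satisfies $M_j=M_{j+1}\iota$. Thus, in the positive semidefinite order,
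$$0\preceq P_0\preceq\dots\preceq P_L\preceq1.\tag{6}$$

**Step 2: a variance estimate.** Fix $0\le j<i\le L$ and $a\in\mathcal A\cup\{1\}$. Define $T:L^2(\mu_j)\to L^2(\mu_i)$ as follows. To compute $(T\varphi)(\sigma)$, truncate $\sigma$ to depth $j+1$ and average $\varphi$ over the $s$ entries for the move $a$. If $a$ is unavailable, the value is zero. Then
$$M_iT=aM_j,\qquad M'_iT=aM'_j.$$
Given the starting tuple, these $s$ entries are independent and identically distributed. Therefore
$$\sum_\sigma\nu_i(\sigma)(T\varphi)(\sigma)^2\le\|M_iT\varphi\|^2+\frac1s\sum_\sigma\nu_j(\sigma)\varphi(\sigma)^2.$$
Also $\lambda_i\sum(T\varphi)^2\le\lambda_iN\sum\varphi^2\le(\lambda_j/s)\sum\varphi^2$. Adding these bounds gives
$$\|T\varphi\|^2-\|M_iT\varphi\|^2\le\|\varphi\|^2/s.$$
The operator $W=1-M_i^*M_i$ satisfies $W^2\preceq W$. Consequently
$$\|T-M_i^*aM_j\|=\|WT\|\le1/L.$$
Multiplying on the left by $M_i$, or by $M'_L$ when $i=L$, gives
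$$\|(1-P_i)aM_j\|\le1/L,\qquad\|aM'_j-UaM_j\|\le1/L.\tag{7}$$
The second inequality, used for $a$ and for the identity, gives $\|(aU-Ua)M_j\|\le2/L$. Hence
$$\|(aU-Ua)P\|\le2/L.\tag{8}$$

**Step 3: averaging over depths.** Put $P_{-1}=0$ and $Z_j=P_j-P_{j-1}$. For $0\le j<L$,
$$(1-P_j)aP_j=(1-P_{j+1})aP_j+Z_{j+1}aP_{j-1}+Z_{j+1}aZ_j.$$
By (7), the first term has norm at most $1/L$. Writing $Z_{j+1}=(1-P_j)-(1-P_{j+1})$ bounds the second by $2/L$.

By (6), $\sum_j\|Z_jf\|^2\le\sum_j\langle f,Z_jf\rangle\le\|f\|^2$ for every $f$. Cauchy–Schwarz therefore gives $\|\sum_jZ_{j+1}aZ_j\|\le1$. Altogether,
$$\Big\|\sum_{j<L}(1-P_j)aP_j\Big\|\le4.$$
Applying this to $a^*$ and taking adjoints bounds $\sum_{j<L}P_ja(1-P_j)$ in the same way. The difference of the two sums is $L(aP-Pa)$. Thus $\|aP-Pa\|\le8/L$, and (8) gives $\|aY-Ya\|\le10/L$.

Finally, $P_0\xi=\xi/(1+1/s)$, so $P$ acts on $\mathcal H_0$ as a scalar in $[1-1/s,1]$. Apply (7), with $a=1$ and $j=0$, to the indicator of the empty type. This gives $\|\xi'-U\xi\|\le\sqrt{1+1/s}/L$. Hence $|Y_0-1|\le2/L$, and Lemma 4 gives $\delta_k^+\le12/L$. ∎

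## 5. Treedepth: proof of Theorem 3

For (a), repeat the proof of Theorem 1(a) along a depth-first traversal of an elimination forest of height at most $k$. Only the last coordinate is ever introduced or forgotten, so no symmetry of $X$ is needed.

For (b), let $s=L^2$. Let $Q$ have as vertices the non-empty words of length at most $k$ over $\{1,\dots,s\}$. Join two words if one is a proper prefix of the other. Then $Q$ has treedepth at most $k$ and order $p\le2s^k\le m/2$.

Let $\nu,\nu'$ be the laws of the pattern $\sigma$ on $Q$ under random maps to $G,H$. By Lemma 5,
$$\sum_\sigma|\nu(\sigma)-\nu'(\sigma)|\le9^{kp}4^{-(k+1)m}\le16^{-p}\le1/L.$$
Put $\mu=\max(\nu,\nu')$. For $\varphi\in L^2(\mu)$, let $(M_\ell\varphi)(\bar v)$ be the expectation of $\varphi(\sigma)$ given that the words $1,11,\dots,1^\ell$ are mapped to $\bar v$. Define $M'_\ell$ likewise for $H$. Then $Y_\ell=M'_\ell M_\ell^*$ is a non-negative type-preserving contraction.

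Let $I=I_{\ell+1,\ell+1}$. Since $I^*M_{\ell+1}=M_\ell$,
$$Y_{\ell+1}I-IY_\ell=(M'_{\ell+1}-IM'_\ell)M_\ell^*.$$
Every function $\varphi=M_\ell^*f$ is invariant under permuting the $s$ subtrees below $1^\ell$.

For a random map to $H$, let $\bar w$ be the image of $1,\dots,1^\ell$, and let $z_1,\dots,z_s$ be the images of the children of $1^\ell$. As in Hoeffding's decomposition, the random variables
$$\mathbb E[\varphi(\sigma)\mid\bar w,z_i]-\mathbb E[\varphi(\sigma)\mid\bar w]\qquad(1\le i\le s)$$
are projections of $\varphi(\sigma)$ onto mutually orthogonal subspaces. By symmetry they have equal norms, so each has norm at most $\|f\|/\sqrt s$.

This proves $\|Y_{\ell+1}I-IY_\ell\|\le1/L$. Exchanging $G$ and $H$ gives the other continuity bound. Finally, $Y_0=\sum_\sigma\min(\nu(\sigma),\nu'(\sigma))\ge1-1/L$. Replacing $Y_0$ by $1$ gives the required candidate. ∎

## 6. Lower bounds

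Let $A$ be the adjacency matrix divided by $n$, and $D$ the diagonal degree matrix divided by $n$. If $\mathbf A$ is multiplication by the adjacency indicator on pairs, then $A=E_{2,2}\mathbf AI_{2,1}$ and $D=E_{2,2}\mathbf AI_{2,2}$.

In this section, write $X$ for the matrix $X_1$ of a candidate with residual $\varepsilon$. By (1),
$$\|X1-1\|,\ \|X^*1-1\|\le\varepsilon,\qquad\|A_HX-XA_G\|,\ \|D_HX-XD_G\|\le2\varepsilon.\tag{9}$$
For $\theta\ge0$, integrating the derivative of $t\mapsto e^{itD_H}Xe^{i(\theta-t)D_G}$ over $[0,\theta]$ gives
$$\|e^{i\theta D_H}X-Xe^{i\theta D_G}\|\le2\theta\varepsilon.\tag{10}$$

Both examples below are variants of the parity constructions of Cai, Fürer and Immerman [6] and Roberson [13].

### Proof of Theorem 1(c)

Take $2^{m-1}$ copies of each index $j\in\{1,\dots,m\}$, and $m$ copies of each even-weight vector $z\in\{0,1\}^m$. Join copies of $j$ and $z$ when $z_j=1$. This is $G$. Define $H$ using odd-weight vectors. Both graphs have $n=m2^m$ vertices.

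Suppose $F$ has maximum degree less than $m$. Fix the vertices of $F$ sent to the index side, together with their images. If an extension to a homomorphism is to exist, both these vertices and the remaining ones must form independent sets. Each remaining vertex then prescribes fewer than $m$ coordinates of its vector. Its number of possible images is the same for both parities. So $\Delta(F)=0$.

Every other $F$ contains $K_{1,m}$. All degrees in $G,H$ are at most $n/2$, so $\Delta(F)\le2^{-m}$.

A copy of $z$ has normalised degree $|z|/(2m)$, and a copy of an index has normalised degree $1/4$. Each side contains half the vertices. For $\theta=2\pi m$ we therefore have
$$\langle1,e^{i\theta D_G}1\rangle-\langle1,e^{i\theta D_H}1\rangle=1.$$
By (9) and (10), $1\le(4\pi m+2)\varepsilon\le14m\varepsilon$. ∎

### Proof of Theorem 2(c)

**Construction.** Put $q=h^5$ and $\Gamma=\mathbb F_2^{h^2}$. Choose $\alpha_1,\dots,\alpha_q,\gamma_1,\dots,\gamma_q\in\Gamma$ such that:

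(i) any $2h$ members of this list are linearly independent;

(ii) for every $z\ne0$, both $|\{j:\alpha_j\cdot z=1\}|$ and $|\{j:\gamma_j\cdot z=1\}|$ lie between $(1-1/h)q/2$ and $(1+1/h)q/2$.

For independent uniform vectors, (i) fails with probability at most $(2q+1)^{2h}2^{-h^2}$. By Hoeffding's inequality, (ii) fails with probability at most $4\cdot2^{h^2}e^{-h^3/2}$. So such vectors exist for large $h$.

Let $B_0$ have layers $0,\dots,h$, each with $q$ vertices, and join consecutive layers completely. If $u$ is vertex $j$ of layer $i$ and $v$ is vertex $j'$ of layer $i+1$, put
$$c_{vu}=\alpha_j,\qquad c_{uv}=\begin{cases}\gamma_{j'}&\text{if }i\ge1,\\0&\text{if }i=0.\end{cases}$$
Number all vertices of $B_0$ from $1$, and attach $(2q+1)t$ leaves to the $t$-th. On these new edges set $c_{uv}=c_{vu}=0$. The resulting graph $B$ has $N=h^{O(1)}$ vertices.

The graph $G$ has vertex set $V(B)\times\Gamma$. Join $(u,z)$ and $(v,z')$ if
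$$uv\in E(B)\quad\text{and}\quad c_{uv}\cdot z+c_{vu}\cdot z'=0.$$
Fix an edge $u^*v^*$ of $B_0$ with $v^*$ in layer $h$. Define $H$ in the same way, with right-hand side $1$ on this edge.

**Claim 1.** If $F$ has a path decomposition with bags $\beta_t$ of size at most $h$, then $\Delta(F)=0$.

Fix a homomorphism $\phi:F\to B$. Its lifts to $G$ are the solutions of a homogeneous linear system over $\mathbb F_2$. Its lifts to $H$ solve a system with the same left-hand side. The numbers of lifts agree unless the second system is inconsistent.

Suppose it is inconsistent. Then some $S\subseteq E(F)$ contains an odd number of edges mapped onto $u^*v^*$ and satisfies
$$\sum_{y':\,yy'\in S}c_{\phi(y)\phi(y')}=0\qquad\text{for all }y\in V(F).\tag{11}$$
Assign to each edge of $S$ a time $t$ at which $\beta_t$ contains both its ends.

A *visit* of $u\in V(B_0)$ is a maximal interval $J$ of times with $u\in\phi(\beta_t)$. For a neighbour $v$ of $u$ in $B_0$, let $s(J,v)$ be the parity of the number of edges of $S$ that map onto $uv$ and have time in $J$. Call the visit *active* if some $s(J,v)$ equals $1$. The vertex $v^*$ has an active visit.

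Let $J$ be an active visit of a vertex $u$ outside layer $0$. Each vertex of $\phi^{-1}(u)$ appears within a single visit. Summing (11) over those appearing in $J$ gives $\sum_vs(J,v)c_{uv}=0$. By (i), more than $2h$ neighbours $v$ have $s(J,v)=1$.

Choose such a $v$ outside the images of the first and last bags of $J$. Every visit $J'$ of $v$ that meets $J$ lies strictly inside $J$. Moreover, $1=s(J,v)=\sum_{J'}s(J',u)$. So one of these visits is active.

Starting at $v^*$, we obtain strictly nested visits along a walk in $B_0$. The process must stop, and it can stop only in layer $0$. At a time in the last visit, the image of the bag meets all $h+1$ layers. This contradicts $|\beta_t|\le h$ and proves Claim 1.

Theorem 1 now gives $\delta_{h-1}(G,H)=0$. By recursively removing balanced separators, every $F$ has a path decomposition with bags of size at most $(\operatorname{tw}(F)+1)(1+\log_2v(F))$. This gives the last assertion of (c).

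**Claim 2.** Every non-negative candidate has residual $\varepsilon\ge h^{-O(1)}$.

Write $\approx$ for equality up to $h^{O(1)}\varepsilon$ in norm, with absolute implied constants. Let $1_u$ be the indicator of $\{u\}\times\Gamma$, and let $\Pi_u$ be multiplication by it.

*Degrees identify the fibres.* Measured in units of $|\Gamma|/2$, all degrees in $G,H$ are integers less than $2N$. Over the $t$-th vertex of $B_0$ they lie in $[(4q+2)t,(4q+2)t+4q]$. Over leaves they equal $2$. These ranges are disjoint.

For $u\in V(B_0)$, Fourier expansion on $\mathbb Z/2N\mathbb Z$ therefore gives
$$\Pi_u=\sum_{j=0}^{2N-1}\zeta_je^{2\pi ijD},\qquad|\zeta_j|\le1,$$
with the same coefficients for $G$ and $H$. By (9) and (10), for $u,v\in V(B_0)$,
$$X\Pi_u\approx\Pi_uX,\qquad X1_u\approx1_u\approx X^*1_u,\qquad\Pi_vA_H\Pi_uX\approx X\Pi_vA_G\Pi_u.\tag{12}$$

*Passing along an edge.* For $uv\in E(B_0)$, let $\chi_{uv}(u,z)=(-1)^{c_{uv}\cdot z}$, with $\chi_{uv}=0$ on other fibres. Both $1_u$ and $\chi_{uv}$ have squared norm $1/N$. For every $f$,
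$$2\Pi_vA\Pi_uf=\langle1_u,f\rangle1_v\pm\langle\chi_{uv},f\rangle\chi_{vu},$$
where the sign is negative only for the edge $u^*v^*$ in $H$.

Substitute this into the last relation of (12). The terms involving $1_u,1_v$ agree up to $\approx$. Applying the remaining terms to $\chi_{uv}$ and pairing with $\chi_{vu}$ gives
$$\pm\langle\chi_{uv},X\chi_{uv}\rangle\approx\langle\chi_{vu},X\chi_{vu}\rangle.$$
Define
$$p_{uv}=\frac N2\big(\langle1_u,X1_u\rangle-\langle\chi_{uv},X\chi_{uv}\rangle\big)=\frac1{|\Gamma|}\sum_{z,z':\ c_{uv}\cdot(z+z')=1}X((u,z'),(u,z)).\tag{13}$$
Since $N\langle1_u,X1_u\rangle\approx1$, we obtain
$$p_{u^*v^*}+p_{v^*u^*}\approx1,\qquad p_{uv}\approx p_{vu}\ \text{ on all other edges of }B_0.\tag{14}$$

*Passing through the layers.* Let $u$ lie in a layer $i$ with $1\le i<h$. The summands in (13) are non-negative, so (ii) gives
$$\sum_{v\text{ in layer }i+1}p_{uv}\le\frac{h+1}{h-1}\sum_{v\text{ in layer }i-1}p_{uv}.$$
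Let $o_i$ be the sum of $p_{uv}$ over $u$ in layer $i$ and $v$ in layer $i+1$. Then $o_0=0$, and (14) gives
$$o_i\le\frac{h+1}{h-1}\big(o_{i-1}+h^{O(1)}\varepsilon\big)\qquad(1\le i<h).$$
As $((h+1)/(h-1))^{h-1}\le e^2$, we get $o_{h-1}\approx0$. By (14), $p_{v^*u^*}\approx1$, while $p_{v^*u}\approx0$ for all other $u$ in layer $h-1$.

By (ii), every non-zero $z$ has $\alpha_j\cdot z=1$ for at least two indices $j$. So (13) gives $p_{v^*u^*}\le\sum_{u\ne u^*}p_{v^*u}$. Hence $1\le h^{O(1)}\varepsilon$. ∎

## 7. Two consequences

For graphs of equal order, Böker's spectral tree and path distances [3] minimise $\|A_HS-SA_G\|$, with $A$ normalised as in Section 6. For the tree distance $\delta^{\mathcal T}$, the matrix $S$ is doubly stochastic. For the path distance $\delta^{\mathcal P}$, it is a contraction with $S1=S^*1=1$. The following makes the three non-quantitative statements of [3] about these distances explicit.

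**Corollary 6.** Take $k=1$ in the definition of closeness.

1. Every tree $T$ satisfies $\Delta(T)\le|E(T)|^2\delta^{\mathcal T}(G,H)$.
2. If $L\ge2$ and $G,H$ are $(16L^2)^L$-close over forests, then $\delta^{\mathcal T}(G,H)\le48/L$.
3. If $G,H$ are $m$-close over disjoint unions of paths, then $\delta^{\mathcal P}(G,H)\le250/m$.

*Proof.* For (1), define $u$ as in Section 4 using an optimal $S$, and omit the term $r\varepsilon$. The marginals are exact, so (5) still holds and $u(\mathbf 1)=0$. Applying $A$ increases $u$ by at most $\delta^{\mathcal T}$. Induction on rooted trees gives $u\le|E(T)|^2\delta^{\mathcal T}$ for their density functions. Taking means proves the claim.

For (2), the operators in Section 4 satisfy $M_i1=1$ and $M_i^*1=\nu_i/\mu_i\le1$, and likewise for $M'_i$. So the resulting $X_1$ is doubly substochastic. The deficits $f=1-X_11$ and $g=1-X_1^*1$ are non-negative, have norm at most $\varepsilon=12/L$, and have the same mean $\mu$.

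If $\mu=0$, take $S=X_1$. Otherwise, $S=X_1+\mu^{-1}\langle g,\cdot\rangle f$ is doubly stochastic. Since $\|A_Hf\|_\infty,\|A_Gg\|_\infty\le\mu$, (9) gives $\|A_HS-SA_G\|\le4\varepsilon$.

For (3), run the proof of Theorem 1(b) on $\mathcal H_0\oplus\mathcal H_1$, with $I_{1,1},E_{1,1},A$ as the operators and steps. A non-zero Gram entry is now the density of a disjoint union of paths on at most $|\omega|+|\eta|$ vertices, so (2) and (3) hold unchanged. Steps 2 and 3 give a contraction $X_1$ with
$$\|A_HX_1-X_1A_G\|,\ \|X_11-1\|,\ \|X_1^*1-1\|\le\varepsilon=50/m.$$
Let $J$ be the matrix with all entries $1/n$. Then $S=J+(1-J)X_1(1-J)$ is admissible and $\|S-X_1\|\le2\varepsilon$. Hence $\delta^{\mathcal P}\le5\varepsilon$. ∎

**Different orders and graphons.** For two graphs of arbitrary orders, take balanced blow-ups with $j!$ vertices, and take the limit superior of $\delta_k$ or $\delta_k^+$ as $j\to\infty$. Blow-ups preserve densities. We therefore obtain pseudometrics on all non-empty graphs that satisfy the bounds in parts (a) and (b) of Theorems 1 and 2.

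By (b), every graph sequence converging to a graphon is Cauchy, so these pseudometrics extend to graphons. By (a) and (b), they induce exactly the topologies of convergence of the densities of simple graphs of pathwidth, respectively treewidth, at most $k$. For simple test graphs, the second is a distance of the kind sought in [4].
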